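# Stable self-trapping in supersolids without symmetry constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-trapping in dipolar supersolids has been predicted by constraining the droplets to act as a single junction [Alaña *et al.*, arXiv:2501.08739]. We remove this constraint. For a Josephson array of any size, geometry and rotation frequency, we prove that any group of droplets can be self-trapped on a periodic orbit with no exponentially growing perturbation. It suffices that its phase slip faster than twice the highest plasma frequency of the array, and the factor two is optimal for our construction. For the seven-droplet supersolid we give closed-form stability and instability windows of the symmetric orbits. Within the array model, rotation destabilizes all of these orbits over a frequency range that includes the previously simulated case of 20 Hz. We show that a phase winding along the ring restores stability.

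---

*Introduction.* In macroscopic self-trapping, interactions prevent a population imbalance from returning to equilibrium while the relative phase runs [1,2]. Supersolids form their own weak links, and Josephson oscillations between their droplets have been observed [3]. Alaña *et al.* [4] predicted self-trapping in a triangular supersolid, both at rest and in rotation. They imposed sixfold symmetry, which reduces seven droplets to an asymmetric two-mode (ATM) model [5]. A later study of the accompanying vortex motion keeps this assumption [6]. Donelli *et al.* [7] found self-trapping in a chain of four droplets, which they reduced to one junction by fixing the ratio of the currents.

None of these works gives a criterion for stability against perturbations that violate the imposed constraint. Such perturbations are unavoidable in an experiment. A generic cluster also has no symmetry to impose, and Ref. [4] points out that self-trapping is then hard to predict.

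Related problems have been studied in nonlinear dynamics. Running solutions of rotor networks, known as rotobreathers, are usually constructed by continuation from weak coupling [8,9], where an effective Hamiltonian determines their stability [10]. For a single forced pendulum, a variational reduction [11] and stable periodic solutions at finite coupling [12,13] are known. The in-phase rotation of identical pendula leads to Lamé equations with parametric resonances [14,15].

Here we combine a many-mode version of the reduction of Ref. [11] with Bott's counting of Floquet multipliers [16]. This gives an explicit threshold for stable self-trapping in every array, which to our knowledge is new. We then determine when the symmetric orbits of Refs. [4,6] are stable, and which orbits replace them when they are not. All results are analytical, and the proofs are in the Supplemental Material.

*System.* We consider $M+1$ weakly linked droplets, $a=0,\dots,M$, at fixed positions $\mathbf R_a$ in a frame rotating with angular velocity $\boldsymbol\Omega$. Their phases are $\phi_a$, and their populations deviate from equilibrium by $n_a$, with $\sum_a n_a=0$.

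Our example is the supersolid of Ref. [4], with $N=1.1\times10^5$ atoms of $^{162}$Dy in a central droplet and a ring of six. The imbalance between ring and center is $Z=1-2N_0/N$, with equilibrium value $Z_e\simeq0.59$. The ATM coupling and interaction parameters are $K/\hbar\simeq16\ \mathrm s^{-1}$ and $U/\hbar\simeq0.016\ \mathrm s^{-1}$ at rest. At $\Omega=2\pi\times20$ Hz they are $10\ \mathrm s^{-1}$ and $0.018\ \mathrm s^{-1}$.

*Josephson-array model.* We use the standard array Hamiltonian (see, e.g., Ref. [17]),

$$
H=\frac12\sum_{a,b}U_{ab}n_an_b-\sum_{a<b}E_{ab}\cos(\phi_b-\phi_a-\theta_{ab}). \tag{1}
$$

The couplings $E_{ab}\ge0$ are arbitrary. The matrix $U_{ab}$ may include long-range terms and need only be positive definite on $\sum_a n_a=0$. For round droplets the rotation phases are $\theta_{ab}=(m/\hbar)\,\boldsymbol\Omega\cdot(\mathbf R_a\times\mathbf R_b)$, as follows from the on-site phases of Ref. [18]. Our general result holds for any $\theta_{ab}$.

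In terms of $\psi_j=\phi_0-\phi_j$ and $n_j$, with $j=1,\dots,M$, the equations of motion are

$$
\hbar\dot\psi=Cn,\qquad \hbar\dot n=-\nabla V(\psi). \tag{2}
$$

Here $C_{jl}=U_{jl}-U_{j0}-U_{0l}+U_{00}$ is positive definite and $V$ is the second term of Eq. (1). Define a matrix $D$ by $y\cdot Dy=\sum_{a<b}E_{ab}(y_a-y_b)^2$, with $y_0=0$. Let $\hbar^2\omega_m^2$ be the largest eigenvalue of $CD$. Thus $\omega_m$ is the highest plasma frequency of the array when all $\theta_{ab}$ are set to zero.

Choose any nonempty proper subset $S$ of the droplets, and give the label 0 to a droplet outside it. Let $e$ be the indicator vector of $S$, let $n_S=e\cdot n$ be its excess population, and put $1/U_S=e\cdot C^{-1}e$.

**Theorem 1.** *For every slip frequency*

$$
\omega\equiv2\pi/T>2\omega_m, \tag{3}
$$

*Eqs. (2) have a solution with $\psi(t+T)=\psi(t)+2\pi e$ and the following properties.*

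*(a) The group $S$ is self-trapped at all times. Its mean excess is $\bar n_S=\hbar\omega/U_S$, and*

$$
\left|\frac{n_S(t)}{\bar n_S}-1\right|\le\frac\pi2\,\frac{\omega_m^2}{\omega^2}<\frac\pi8 . \tag{4}
$$

*(b) All $2M$ Floquet multipliers have modulus one.*

*(c) Suppose that the maximum in Eq. (5) below is nondegenerate apart from time translation, and that $\omega>r\omega_m$ for an integer $r\ge2$. Then every solution of the nonlinear equations that starts at a small distance $\delta$ from the orbit stays within $O(\delta)$ of it for a number of periods at least of order $\delta^{1-r}$.*

The opposite imbalance follows from the symmetry $(t,n)\to(-t,-n)$.

To construct the orbit, write $\psi=\omega te+\xi+u(t)$, where $\xi$ is constant and $u$ is $T$-periodic with zero mean. The orbit is the solution of

$$
\max_\xi\,\min_u\,\mathcal A,\qquad
\mathcal A=\Big\langle\frac{\hbar^2}{2}\dot\psi\cdot C^{-1}\dot\psi-V(\psi)\Big\rangle, \tag{5}
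$$

where the brackets denote a time average. The maximum supplies $M$ nonpositive directions of the second variation. Condition (3) forces each of them to produce a pair of multipliers on the unit circle, and these pairs exhaust the spectrum.

For the sixfold cluster, let $E_s$ and $E_r=\rho E_s$ be the couplings of the radial and ring junctions. Symmetric states, $\psi_j=\varphi$, obey $\ddot\varphi=-\omega_J^2\sin\varphi$. They reproduce the ATM model with its coupling evaluated at $Z_e$, provided that

$$
E_s=\frac{NK}{12}\sqrt{1-Z_e^2},\qquad \hbar^2\omega_J^2=UNK\sqrt{1-Z_e^2}. \tag{6}
$$

The threshold estimate and the parameter fits of Ref. [4] use the same approximation. The ATM coupling varies by at most about 10% for $|Z-Z_e|\le0.2$. The Supplemental Material extends the existence of the orbit and property (b) to population-dependent couplings.

The matrix $C$ is now circulant. We write its eigenvalues as $12U\lambda_q$, where $q$ is a multiple of $\pi/3$ and $\lambda_0=1$. With $\sigma_q=2-2\cos q$,

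$$
\omega_m^2=\omega_J^2\max_q\lambda_q(1+\rho\sigma_q). \tag{7}
$$

Equal on-site interactions with no off-site terms give $\lambda_q=1/7$ for $q\ne0$. In that case $\omega_m=\omega_J$ for $\rho\le3/2$.

Taking $S$ to be the ring gives $U_S=2U$ and $n_S=N(Z-Z_e)/2$, so Eq. (3) becomes

$$
|\bar Z-Z_e|>\frac{\omega_m}{\omega_J}\sqrt{\frac{4K\sqrt{1-Z_e^2}}{UN}} . \tag{8}
$$

The square root, about 0.17 at rest, is the two-mode estimate of the separatrix in Ref. [4]. Multiplied by $\omega_m/\omega_J$ and applied to the *mean* imbalance, it guarantees a stable orbit of all seven modes. That orbit need not be symmetric.

*Non-rotating system.* We next examine the symmetric self-trapped orbits, including those below the threshold (8). We keep the ring phase $\theta=\theta_{j,j+1}$ general for later use.

The orbits are $\varphi=2\,\mathrm{am}(\tau/\kappa,\kappa)$, with $\tau=\omega_Jt$ and modulus $\kappa=2\hbar\omega_J/(UN|Z(0)-Z_e|)<1$. Their slip frequency is $w\equiv\omega/\omega_J=\pi/(\kappa\mathsf K)$. We denote the complete elliptic integrals by $\mathsf K$, $\mathsf K'$ and $\mathsf E$. A perturbation with wave number $q\neq0$ along the ring obeys the Lamé equation

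$$
y''+\lambda_q\,[\,b_q+\cos\varphi(\tau)\,]\,y=0,\qquad b_q=\rho\,\sigma_q\cos\theta, \tag{9}
$$

with $\sigma_q=1$, 3 or 4. Define

$$
c_0=\frac{2(1-\mathsf E/\mathsf K)}{\kappa^2}-1,\qquad
c_1=\frac{w^2}{\sinh(\pi\mathsf K'/\mathsf K)} .
$$

**Theorem 2.** *Let $0<\lambda_q<1$, which always holds for positive on-site interactions alone. The mode $q$ is stable if*

$$
c_0<b_q<\frac{(1-\lambda_q)w^2}{4\lambda_q}+\frac1{\kappa^2}-1 . \tag{10}
$$

*It is unstable if*

$$
\frac{w^2}{4\lambda_q}+c_0-c_1<b_q<\frac{(1-\lambda_q)w^2}{4\lambda_q}+\frac1{\kappa^2}. \tag{11}
$$

*For $b_q\le0$ it is unstable on every symmetric self-trapped orbit, with growth rate*

$$
\gamma>\omega_J\sqrt{\lambda_q|b_q|}. \tag{12}
$$

The ring junctions drop out of the ATM equations, yet they decide whether the ATM orbits are stable. For $E_r=0$, none of the self-trapped ones is.

As an illustration, take $\theta=0$, $\lambda_q=1/7$, and the orbit of Ref. [4] with $T\simeq25$ ms and $2\pi/\omega_J\simeq41.1$ ms. Then $w\simeq1.64$, $\kappa^2\simeq0.765$, $c_0\simeq0.176$ and $c_1\simeq0.488$. This orbit is stable for $0.18<\rho<1.09$ and unstable for $1.11<\rho<1.34$. The two bounds locate the onset of the resonance to within 2%.

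The resonance (11) also shows that the factor two in Eq. (3) cannot be lowered for the orbit (5). There are clusters in which this orbit is unstable with $\omega/\omega_m$ arbitrarily close to 2.

*Rotating system.* For droplet spacing $d$, rotation leaves the radial junctions without a phase and gives each ring junction the phase

$$
\theta=\frac{\sqrt3\,m\,\Omega\,d^2}{2\hbar}. \tag{13}
$$

By Eq. (12), *every symmetric self-trapped orbit is unstable when $\cos\theta\le0$*, however large the imbalance. The first such window is $\Omega_c\le\Omega\le3\Omega_c$, with $\Omega_c=\pi\hbar/(\sqrt3\,md^2)$.

The mechanism resembles the modulational instability of a condensate moving through a lattice [19]. At equilibrium the radial junctions hold the ring phases together, and the symmetric state is stable for $1+4\rho\cos\theta>0$. On a running orbit this restoring force is lost, and the negative stiffness of the ring takes over.

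At $\Omega=2\pi\times20$ Hz, Ref. [6] reports $d\simeq3.3$–$3.5\ \mu$m. This gives $\Omega_c\approx2\pi\times10$ Hz and $\theta\simeq3.0$–$3.4$, so the rotating orbits of Ref. [4] lie near the center of the unstable window. For $\lambda_\pi=1/7$ and $\omega_J\simeq128\ \mathrm s^{-1}$, Eq. (12) gives $\gamma\gtrsim95\sqrt\rho\ \mathrm s^{-1}$ for the mode that alternates along the ring.

This does not conflict with the simulations of Refs. [4,6], whose symmetric preparation does not seed the mode. The instability invalidates the two-mode description once a seed is present. It need not return $Z$ to $Z_e$.

Theorem 1 guarantees that stable orbits still exist, and we can identify a family of them.

**Theorem 3.** *Let $q=\pi\ell/3$ with integer $\ell$, and let $\omega>2\omega_m$. The sixfold cluster has a solution*

$$
\psi_j=s_j+u(s_j),\qquad s_j=\omega t-jq, \tag{14}
$$

*where $u$ is $2\pi$-periodic with zero mean. If*

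$$
w^2\rho\,\cos(\theta-q)>\tfrac79\,\lambda_q, \tag{15}
$$

*this solution has properties (a) and (b) of Theorem 1. It also obeys the conclusion of (c) whenever $\omega>r\omega_m$, with no further assumption.*

On this orbit the ring carries $\ell$ quanta of phase winding, and its six droplets slip against the center in sequence. For any $\theta$, some $\ell$ gives $\cos(\theta-q)\ge\sqrt3/2$. For that winding, Eq. (15) requires only $w^2\rho>0.9\lambda_q$, whatever the rotation frequency.

At 20 Hz the appropriate choice is $\ell=3$, with neighboring ring droplets in antiphase. Take $|\bar Z-Z_e|=0.2$ as in Ref. [4], so that $w\simeq3.1$, and $\lambda_q=1/7$. The antiphase orbit is then stable for $0.013<\rho<3.9$, while the symmetric orbit is unstable for every $\rho$. The two can be distinguished in the imbalance alone. By Eq. (14), $Z(t)$ contains only harmonics of $6\omega/\gcd(\ell,6)$, so its ripple moves from $\omega$ to $2\omega$.

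*Conclusions.* Stable self-trapping in a supersolid array requires neither symmetry nor a two-mode reduction. The single condition $\omega>2\omega_m$ guarantees it for any group of droplets, including chains, irregular clusters and rotating lattices. In the triangular supersolid, the symmetric orbits are stable only within windows set by the ring junctions. Under rotation, stability is recovered by matching the winding of the ring to $\theta$.

These are theorems about the array model, and we have not tested them against the extended Gross-Pitaevskii equation. Like the ATM model, the array model omits crystal phonons and requires all droplets to remain well populated. The stability in Theorem 1(b) is spectral, and the nonlinear statement (c) covers long but finite times. Reference [4] does not determine $\rho$ or $\lambda_q$, so our numerical windows are illustrative. A direct test would repeat the 20 Hz protocol with a small alternating perturbation, once with the ring in phase and once in antiphase.

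---

## Supplemental Material

### I. Self-trapping in a general array

Write $\|y\|^2=\langle y^*\cdot C^{-1}y\rangle$. At every $\psi$, the Hessian of $V$ satisfies

$$
y^*\cdot V''y=\sum_{a<b}E_{ab}\cos(\phi_b-\phi_a-\theta_{ab})\,|y_a-y_b|^2\le y^*\cdot Dy\le\hbar^2\omega_m^2\,y^*\cdot C^{-1}y .
$$

The second variation of $\mathcal A$ along any path therefore obeys

$$
Q[y]=\hbar^2\|\dot y\|^2-\langle y^*\cdot V''y\rangle\ \ge\ \hbar^2\big(\|\dot y\|^2-\omega_m^2\|y\|^2\big). \tag{S1}
$$

#### A. Construction of the orbit

A $T$-periodic function of zero mean has $\|\dot y\|\ge\omega\|y\|$. For $\omega>\omega_m$, Eq. (S1) shows that $\mathcal A$ is uniformly convex in $u$ on the Sobolev space $H^1$. For each $\xi$ it thus has a unique minimizer $u_\xi$, which is also its only critical point in $u$.

The minimizer solves $\hbar^2C^{-1}\ddot u+\nabla V-\langle\nabla V\rangle=0$ and is smooth. Regard the left side as a map from zero-mean $C^2$ functions to zero-mean continuous functions. Its derivative in $u$ is Fredholm of index zero, and it is injective by Eq. (S1). The implicit function theorem then shows that $u_\xi$ depends smoothly on $\xi$.

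Let $R(\xi)=\mathcal A[\omega te+\xi+u_\xi]$. This function is $2\pi$-periodic in each $\xi_j$, and it is invariant under $\xi\to\xi+se$ by time translation. Its gradient is $-\langle\nabla V\rangle$, so each critical point of $R$ gives a solution of Eqs. (2).

We choose a maximum of $R$, which exists by periodicity. For $\eta\in\mathbb R^M$, set $y_\eta=\eta+(\eta\cdot\partial_\xi)u_\xi$. Since the first variation vanishes,

$$
Q[y_\eta]=\eta\cdot R''\eta\le0 . \tag{S2}
$$

The mean of $y_\eta$ is $\eta$, so these functions span an $M$-dimensional space. If the maximum is nondegenerate, meaning that $R''$ has rank $M-1$, then $Q<0$ on an $(M-1)$-dimensional subspace.

*Proof of (a).* Averaging $\hbar\dot\psi=Cn$ gives $\bar n=\hbar\omega C^{-1}e$, and hence $\bar n_S=\hbar\omega/U_S$. Only junctions joining $S$ to its complement change $n_S$, so

$$
\hbar|\dot n_S|\le e\cdot De\le\hbar^2\omega_m^2/U_S .
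$$

A $T$-periodic function with slope at most $L$ differs from its mean by at most $LT/4$. This gives Eq. (4). The argument applies to every solution with $\psi(t+T)=\psi(t)+2\pi e$.

#### B. Floquet multipliers

**Lemma.** *Consider a solution with $\psi(t+T)=\psi(t)+2\pi e$ and $\omega>2\omega_m$.*

*(i) If $Q\le0$ on an $M$-dimensional space of $T$-periodic functions, all multipliers have modulus one.*

*(ii) If $Q<0$ on an $(M-1)$-dimensional such space, two multipliers equal 1. The others are semisimple and have the form $e^{\pm i\alpha}$ with $0<\alpha\le\omega_mT$. Those in the upper half plane all have the same Krein signature.*

*Proof.* Following Ref. [16], let $Q_\alpha$ be $Q$ on complex functions with $y(t+T)=e^{i\alpha}y(t)$, for $0\le\alpha\le\pi$. Let $\mu_1(\alpha)\le\mu_2(\alpha)\le\cdots$ be its eigenvalues relative to $\|y\|^2$. The substitution $y=e^{i\alpha t/T}v$, with $v$ periodic, shows that they are continuous in $\alpha$.

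The kernel of $Q_\alpha$ consists of the solutions of the linearized equations with multiplier $e^{i\alpha}$. The number of $\mu_i$ that vanish at $\alpha$ is therefore the geometric multiplicity of that multiplier.

Such functions satisfy $\|\dot y\|\ge(\alpha/T)\|y\|$. By Eq. (S1), $Q_\alpha>0$ for $\alpha>\omega_mT$. Since $\omega_mT<\pi$, we have $\mu_1(\pi)>0$.

(i) The min-max principle gives $\mu_M(0)\le0$. Replace $V''$ by $V''+\epsilon C^{-1}$, with $0<\epsilon<\mu_1(\pi)$, which lowers every $\mu_i$ by $\epsilon$. Each of the first $M$ eigenvalues is now negative at $0$ and positive at $\pi$, so it vanishes in between. At least $M$ multipliers thus lie on the open upper unit semicircle. The equations are real, so another $M$ lie on the lower one, and this accounts for all $2M$. Letting $\epsilon\to0$ proves (i) by continuity of the spectrum.

(ii) The same count, without the shift, gives total geometric multiplicity at least $M-1$ on each open semicircle. The periodic solution $y=\dot\psi$ gives the multiplier 1, whose algebraic multiplicity is even because the monodromy matrix is symplectic. All $2M$ multipliers are again accounted for. Hence the nontrivial ones are semisimple, and each of $\mu_1,\dots,\mu_{M-1}$ vanishes exactly once in $(0,\pi)$, passing from negative to positive values.

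The slopes at such a zero are the eigenvalues of $\partial_\alpha Q_\alpha$ restricted to the kernel. At fixed $v$,

$$
\partial_\alpha Q_\alpha=\frac{2\hbar^2}{T}\,\mathrm{Im}\,\langle y^*\cdot C^{-1}\dot y\rangle .
$$

This is a positive multiple of the Krein form, which is nondegenerate on the eigenspace of a semisimple multiplier of modulus one [20]. The slopes are therefore nonzero, and so they are all positive. ∎

Equation (S2) and part (i) prove Theorem 1(b).

#### C. Nonlinear perturbations

We show that the hypothesis of part (ii), together with $\omega>r\omega_m$, implies the conclusion of Theorem 1(c).

Write $\psi=\vartheta e+x$ with $x\cdot C^{-1}e=0$. Then $\hbar\dot\vartheta=U_Sn_S$, which is positive near the orbit by Eq. (4). On each energy surface we can therefore use $\vartheta$ as time [21]. This gives an analytic Hamiltonian system with $M-1$ degrees of freedom that is $2\pi$-periodic in $\vartheta$.

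Its monodromy matrix has the nontrivial multipliers of the Lemma, none of which equals $\pm1$. The orbit consequently continues smoothly to nearby energies, and so does the principal logarithm of the monodromy matrix. In coordinates $z$ centered on the orbit, the Floquet transformation brings the Hamiltonian to the form

$$
J(z)+O(|z|^3),
$$

where $J$ is quadratic and independent of $\vartheta$. By part (ii), $J$ is definite and its frequencies satisfy $|\nu_i|=\alpha_i/2\pi\le\omega_m/\omega<1/r$. Definiteness and the bound $|\nu_i|<1/r$ persist at nearby energies.

Now remove the $\vartheta$-dependent terms of degrees $3,\dots,r$ by successive Birkhoff transformations [21]. The denominators are $p+k\cdot\nu$, where $p$ is a nonzero integer and $\sum_i|k_i|\le r$. They are bounded away from zero, uniformly in the energy, because $|k\cdot\nu|<1$. The Hamiltonian becomes

$$
\mathcal H(z)+O(|z|^{r+1}),\qquad \mathcal H=J+O(|z|^3),
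$$

with $\mathcal H$ independent of $\vartheta$.

For small $z$, $|\mathcal H|$ is bounded above and below by multiples of $|z|^2$, while $d\mathcal H/d\vartheta=O(|z|^{r+1})$. Starting from $|z|=O(\delta)$, we therefore keep $|z|=O(\delta)$ over an interval of $\vartheta$ of order $\delta^{1-r}$. The periodic orbit at the perturbed energy is itself within $O(\delta)$ of the original one. This completes the proof of Theorem 1.

#### D. Population-dependent couplings

Let $H(n,\psi)$ be any smooth Hamiltonian that is $2\pi$-periodic in each $\psi_j$ and has bounded second derivatives. Suppose that there are a positive matrix $C$ and constants $c>0$, $\beta$ and $\omega_m$ such that, everywhere,

$$
cC\le H_{nn}\le C,\qquad H_{\psi\psi}\le\hbar^2\omega_m^2C^{-1},\qquad |H_{n\psi}y|\le\hbar\beta|y|,
$$

where $|y|^2=y^*\cdot C^{-1}y$. Define $\mathcal A$ from the Legendre transform of $H$. Its second variation is

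$$
Q=\big\langle(\hbar\dot y-H_{n\psi}y)^*\cdot H_{nn}^{-1}(\hbar\dot y-H_{n\psi}y)-y^*\cdot H_{\psi\psi}y\big\rangle .
$$

Whenever $\|\dot y\|\ge\beta\|y\|$, this is at least $\hbar^2[(\|\dot y\|-\beta\|y\|)^2-\omega_m^2\|y\|^2]$.

If $\omega>2(\omega_m+\beta)$, then $Q$ is uniformly positive on zero-mean periodic functions and on antiperiodic functions. The construction in Sec. I A and part (i) of the Lemma use Eq. (S1) only through these two facts. The orbit therefore exists and has property (b).

If the bounds hold only over a range of populations, the result applies to any extension of $H$ that obeys them, provided the orbit stays within that range.

### II. Symmetric orbits of the seven-droplet cluster

#### A. Proof of Theorem 2

With time $\tau$, Eqs. (2) read $\psi''=-G\nabla\tilde V$. Here $G=C/12U$ has eigenvalues $\lambda_q$, and

$$
\tilde V=-\sum_j\cos\psi_j-\rho\sum_j\cos(\psi_j-\psi_{j+1}-\theta). \tag{S3}
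$$

Linearizing about $\psi_j=\varphi$ gives Eq. (9). Dropping the index $q$, we write it as

$$
L_\lambda y=\lambda b\,y,\qquad L_\lambda=-\partial_\tau^2-\lambda\cos\varphi(\tau).
$$

Let $\varepsilon_0$ be the lowest periodic eigenvalue of $L_\lambda$. Let $\varepsilon_+$ and $\varepsilon_-$ be its lowest even and odd antiperiodic eigenvalues. For a Hill operator with an even potential, the following facts are standard [22]:

- For $\lambda b<\varepsilon_0$ there is a real multiplier larger than one.
- For $\varepsilon_0<\lambda b<\min\varepsilon_\pm$ all solutions are bounded.
- For $\lambda b$ strictly between $\varepsilon_+$ and $\varepsilon_-$ there is an exponentially growing solution.

At $\lambda=0$ we have $\varepsilon_0=0$ and $\varepsilon_\pm=w^2/4$. At $\lambda=1$, the relations $\varphi''=-\sin\varphi$ and $\varphi'^2=4[\kappa^{-2}-\sin^2(\varphi/2)]$ give

$$
L_1\varphi'=0,\qquad L_1\cos\tfrac\varphi2=(\kappa^{-2}-1)\cos\tfrac\varphi2,\qquad L_1\sin\tfrac\varphi2=\kappa^{-2}\sin\tfrac\varphi2 .
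$$

These functions have no zeros for $0<\tau<\pi/w$, so each is the lowest in its class.

Since $L_\lambda=(1-\lambda)L_0+\lambda L_1$, the variational principle gives, for $0<\lambda<1$,

$$
\varepsilon_0>0,\qquad
\varepsilon_+\ge(1-\lambda)\frac{w^2}4+\lambda(\kappa^{-2}-1),\qquad
\varepsilon_-\ge(1-\lambda)\frac{w^2}4+\lambda\kappa^{-2}. \tag{S4}
$$

The first inequality is strict because $L_0$ and $L_1$ have different ground states.

The Fourier series of $\cos\varphi=1-2\,\mathrm{sn}^2(\tau/\kappa)$ [23] gives $\langle\cos\varphi\rangle=-c_0$ and $\langle\cos\varphi\cos w\tau\rangle=c_1$. The trial functions $1$ and $\cos(w\tau/2)$ then yield

$$
\varepsilon_0\le\lambda c_0,\qquad \varepsilon_+\le\frac{w^2}4+\lambda(c_0-c_1). \tag{S5}
$$

Equations (S4) and (S5) prove the windows (10) and (11).

For $b\le0$ we have $\lambda b<\varepsilon_0$. There is then a solution $y=e^{\Gamma\tau}v$, with $\Gamma>0$ and $v$ real and periodic, which satisfies

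$$
L_\lambda v-2\Gamma v'=(\lambda b+\Gamma^2)v .
$$

Multiplying by $v$ and averaging gives $\lambda b+\Gamma^2\ge\varepsilon_0>0$. This is Eq. (12), with $\gamma=\Gamma\omega_J$.

#### B. Optimality of the factor two

Let $\theta=0$, $\rho>2$ and $\omega>\omega_m$. We first show that Eq. (5) selects the symmetric orbit.

By uniqueness of $u_\xi$, that orbit corresponds to $\xi=0$. Using $\psi_j=\xi_j+\varphi(t)$ as a trial path, with $\langle\sin\varphi\rangle=0$, gives

$$
\frac{R(\xi)-R(0)}{E_s}\le c_0\sum_j(1-\cos\xi_j)-\rho\sum_j\big[1-\cos(\xi_j-\xi_{j+1})\big].
$$

A time translation makes $\zeta=\frac16\sum_je^{i\xi_j}$ real and nonnegative. The first sum then equals $6(1-\zeta)$. Since $\sigma_q\ge1$ for $q\ne0$, the second sum is at least

$$
\tfrac12\sum_j|e^{i\xi_j}-\zeta|^2=3(1-\zeta^2)\ge3(1-\zeta).
$$

The right side of the bound is thus at most $3(1-\zeta)(2c_0-\rho)$. As $c_0<1$, it is negative unless $\zeta=1$, so the symmetric orbit is the maximizer.

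Now fix $\lambda_q=\lambda<1$ for all $q\ne0$, set $\rho=w^2/(16\lambda)$, and let $w\to\infty$. In this limit $c_0\to0$, $c_1\to\frac12$ and $\kappa^{-2}-w^2/4\to\frac12$. Hence $b_\pi=w^2/(4\lambda)$ lies inside the window (11), and the orbit is unstable. Meanwhile Eq. (7) gives $\omega/\omega_m=w/\sqrt{\lambda+w^2/4}\to2$.

### III. Orbits with a winding ring

*Existence.* Take $\xi_j=-jq$ in Sec. I A. The map $\psi_j(t)\to\psi_{j+1}(t+q/\omega)$ preserves both $\mathcal A$ and $\xi$ (modulo $2\pi$). By uniqueness, the minimizer $u_\xi$ is invariant under it and so has the form (14).

The six derivatives $\partial R/\partial\xi_j$ are then equal. Their sum vanishes by time-translation invariance, so each is zero and Eq. (14) solves the equations of motion.

*Size of the modulation.* Put $\chi=q-\theta$ and $\Delta u(s)=u(s)-u(s-q)$. By Eq. (S3), the Fourier coefficients of $u$ obey $w^2p^2u_p=\lambda_{pq}F_p$, where

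$$
F(s)=\sin(s+u)+\rho\sin[\chi+\Delta u(s)]-\rho\sin[\chi+\Delta u(s+q)] .
$$

Define

$$
P=\sum_{p\ne0}\frac{p^2|u_p|^2}{\lambda_{pq}},\qquad
W=\langle u^2\rangle+\rho\langle(\Delta u)^2\rangle=\sum_{p\neq0}(1+\rho\sigma_{pq})|u_p|^2 .
$$

Equation (7) and $\omega>2\omega_m$ give $W\le w^2P/4$. The sine has Lipschitz constant one and $\langle\Delta u\rangle=0$, so

$$
w^2P=\langle uF\rangle=\langle u\sin(s+u)\rangle+\rho\langle\Delta u\,\sin(\chi+\Delta u)\rangle\le|u_1|+W .
$$

We also have $P\ge2|u_1|^2/\lambda_q$. Together these inequalities give $\frac34w^2P\le|u_1|\le\sqrt{\lambda_qP/2}$, and hence

$$
P\le\frac{8\lambda_q}{9w^4},\qquad |u_1|\le\frac{2\lambda_q}{3w^2},\qquad W\le\frac{2\lambda_q}{9w^2}. \tag{S6}
$$

*Stability.* On constant vectors $y$,

$$
Q[y]=-E_s\Big[X\sum_jy_j^2+Y\sum_j(y_j-y_{j+1})^2\Big],
$$

where $X=\langle\cos(s+u)\rangle$ and $Y=\rho\langle\cos(\chi+\Delta u)\rangle$. Taylor's formula gives

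$$
X\ge-|u_1|-\tfrac12\langle u^2\rangle,\qquad Y\ge\rho\cos\chi-\tfrac12\rho\langle(\Delta u)^2\rangle .
$$

With Eq. (S6), it follows that

$$
Y\ge\rho\cos\chi-\frac{\lambda_q}{9w^2},\qquad X+Y\ge\rho\cos\chi-\frac{7\lambda_q}{9w^2}.
$$

Both bounds are positive under condition (15). For $\sum_jy_j=0$ we have $\sum_j(y_j-y_{j+1})^2\ge\sum_jy_j^2$, so $Q<0$ on this five-dimensional space.

Part (ii) of the Lemma therefore applies with $M=6$ and gives property (b). Property (a) follows from Sec. I A and the nonlinear statement from Sec. I C. This proves Theorem 3.

---

### References

[1] A. Smerzi, S. Fantoni, S. Giovanazzi, and S. R. Shenoy, Phys. Rev. Lett. **79**, 4950 (1997).

[2] M. Albiez *et al.*, Phys. Rev. Lett. **95**, 010402 (2005).

[3] G. Biagioni *et al.*, Nature **629**, 773 (2024).

[4] A. Alaña, M. Modugno, P. Capuzzi, and D. M. Jezek, arXiv:2501.08739.

[5] H. M. Cataldo and D. M. Jezek, Phys. Rev. A **90**, 043610 (2014).

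[6] A. Alaña, M. Modugno, and P. Capuzzi, arXiv:2606.07266.

[7] B. Donelli *et al.*, Phys. Rev. A **112**, L051302 (2025).

[8] R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).

[9] S. Takeno and M. Peyrard, Physica D **92**, 140 (1996).

[10] T. Ahn, R. S. MacKay, and J.-A. Sepulchre, Nonlinear Dyn. **25**, 157 (2001).

[11] A. Castro, in *Differential Equations*, edited by S. Ahmad *et al.* (Academic Press, New York, 1980), p. 149.

[12] R. Ortega, Regul. Chaotic Dyn. **18**, 585 (2013).

[13] Y. Deng and D. Offin, arXiv:1807.05171.

[14] S. Watanabe, S. H. Strogatz, H. S. J. van der Zant, and T. P. Orlando, Phys. Rev. Lett. **74**, 379 (1995).

[15] G. S. Krishnaswami and H. Senapati, arXiv:1811.05807.

[16] R. Bott, Commun. Pure Appl. Math. **9**, 171 (1956).

[17] P. Ilzhöfer *et al.*, Nat. Phys. **17**, 356 (2021).

[18] A. Alaña, M. Modugno, P. Capuzzi, and D. M. Jezek, Phys. Rev. A **110**, 023306 (2024).

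[19] A. Smerzi, A. Trombettoni, P. G. Kevrekidis, and A. R. Bishop, Phys. Rev. Lett. **89**, 170402 (2002).

[20] V. A. Yakubovich and V. M. Starzhinskii, *Linear Differential Equations with Periodic Coefficients* (Wiley, New York, 1975).

[21] V. I. Arnold, *Mathematical Methods of Classical Mechanics*, 2nd ed. (Springer, New York, 1989), Sec. 45 and Appendix 7.

[22] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, New York, 1966).

[23] *NIST Digital Library of Mathematical Functions*, Sec. 22.11.
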